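# Mixed curvature, Fano manifolds, and the sharp range of the structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Lee and Zhu described the universal cover of a compact Kähler manifold with $\alpha\,\mathrm{Ric}+\beta H\ge0$ when $\alpha>0$, $\beta\ne0$ and $\alpha+\beta>0$. We strengthen the conclusion and find the optimal hypothesis on $(\alpha,\beta)$. For $\beta<0$ in their range, the anticanonical bundle is nef, and it is ample if the curvature is positive. Ampleness also holds at the endpoint $\alpha+\beta=0$. Thus every compact Kähler manifold with positive orthogonal Ricci curvature is Fano, which answers a question of Ni, Wang and Zheng. We then determine all pairs $(\alpha,\beta)$ for which the structure theorem holds. In the exceptional sector we prove a sharp bound on the dimension of the rational quotient and a rigidity theorem for the complex ball.

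## 1. Introduction

Let $(M,g)$ be a compact connected Kähler manifold of dimension $n\ge2$, with holomorphic sectional curvature $H$. The mixed curvature of Chu–Lee–Tam [CLT] is
$$\mathcal C(X)=\mathcal C_{\alpha,\beta}(X)=\alpha\,\mathrm{Ric}(X,\bar X)+\beta H(X),\qquad X\in T^{1,0}M,\ |X|=1 .$$
When $\alpha>0$ we put $\kappa=-2\beta/\alpha$, so that $\mathcal C\ge0$ means $\mathrm{Ric}\ge\frac\kappa2H$. The value $\kappa=2$ gives the orthogonal Ricci curvature $\mathrm{Ric}^\perp=\mathrm{Ric}-H$.

Call $(M,g)$ **standard** if its universal cover $\tilde M$ is holomorphically isometric to the product of a flat complex Euclidean space and a rationally connected projective manifold $F$. Either factor may be a point. Let $m$ be the dimension of the base of the maximal rationally connected (MRC) fibration of $M$.

### Previous results

* For $\alpha>0$, $0\neq\kappa<2$ and $\mathcal C\ge0$, Chu–Lee–Zhu [CLZ, Theorem 1.1] proved that $\tilde M=\mathbb C^k\times\prod X_j$. Each $X_j$ is simply connected and projective, has $h^{2,0}=0$, and admits a Kähler metric of positive scalar curvature.
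* Zhang–Zhang [ZZ] added rational connectedness of the compact factor, so these manifolds are standard. Matsumura [Mat] proved that manifolds with $H\ge0$ are standard.
* For $\mathrm{Ric}^\perp\ge0$, Zhang–Zhang proved that $M$ is standard if $m\ge2$. Wang [W] proved that $\tilde M$ splits off a Riemann surface if $m=1$.
* For $\mathrm{Ric}^\perp>0$, Ni–Wang–Zheng [NWZ] showed that $M$ is Fano when $n\le4$. They conjectured rational connectedness in general and asked whether $M$ is always Fano. Rational connectedness was proved in [ZZ]. To my knowledge the Fano question has remained open.

### New results

**Theorem A.** *Let $\alpha>0$.*

1. *If $0<\kappa<2$ and $\mathcal C\ge0$, then $-K_M$ is nef. Hence $\tilde M=\mathbb C^m\times F$, where $F$ is rationally connected and $-K_F$ is nef.*
2. *If $0<\kappa\le2$ and $\mathcal C>0$, then $M$ is Fano. In particular, $\mathrm{Ric}^\perp>0$ implies that $M$ is Fano.*
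3. *If $0<\kappa\le1$, $\mathcal C\ge0$, and $\mathcal C>0$ at one point, then $M$ is Fano.*

By the boundedness of Fano manifolds [KMM], the $n$-folds with $\mathrm{Ric}^\perp>0$ therefore fall into finitely many deformation types. Section 6 shows that (1) fails at $\kappa=2$, and that (2) fails for all $\kappa<0$ and all $2<\kappa<n$.

**Theorem B.** *Let $(\alpha,\beta)\in\mathbb R^2$. Every compact Kähler $n$-fold with $\mathcal C_{\alpha,\beta}\ge0$ is standard if and only if*
$$\beta\ne0,\qquad (n+1)\alpha+2\beta>0,\qquad\text{and}\qquad\big(\alpha+\beta>0\ \text{ or }\ n\alpha+2\beta<0\big).$$
*This region contains two new sectors, in which more is true. If $\alpha<0$, then $M$ is flat or rationally connected. If $n\alpha+2\beta<0$, then $M$ is flat or biholomorphic to $\mathbb P^n$.*

In the half-plane $(n+1)\alpha+2\beta>0$, this leaves the classical case $\beta=0$ and the sector $\alpha>0$, $2\le\kappa\le n$.

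**Theorem C.** *Let $\alpha>0$, $2\le\kappa\le n$ and $\mathcal C\ge0$. If $M$ is not standard, then*
$$1\le m\le\min\{\kappa-1,\ n+1-\kappa\},\tag{1}$$
*and every such integer $m$ occurs. Moreover, for non-standard $M$:*

1. *If $m=\kappa-1$, then $\tilde M=Y'\times F$ holomorphically and isometrically, with $\dim Y'=m$ and $F$ rationally connected. If $m\ge2$, then $Y'$ is complex hyperbolic space and $F$ has positive Ricci curvature.*
2. *If $m=n+1-\kappa$ and $n-m\ge2$, the general MRC fibre is a totally geodesic $\mathbb P^{n-m}$ with a Fubini–Study metric.*
3. *If both upper bounds in (1) are strict, there are examples with $\mathcal C>0$ and irreducible universal cover.*

The bound $m\le\kappa-1$ is essentially contained in [ZZ], and the case $m=1$ of part 1 is Wang's theorem.

I do not decide whether the factor $F$ in Theorem A(1) is always Fano, or whether the metric always splits in Theorem C(2).

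## 2. Conventions and elementary facts

Write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\Delta_\omega=\mathrm{tr}_\omega dd^c$. Let $\omega$ be the Kähler form, $\rho\in2\pi c_1(M)$ the Ricci form, and $S=\mathrm{tr}_\omega\rho$.

For a $k$-plane $V\subset T^{1,0}_xM$ with unitary basis $e_i$, set
$$R_V=\sum_iR(e_i,\bar e_i,\cdot,\cdot),\qquad A(V)=\mathrm{tr}_VR_V,\qquad B(V)=\mathrm{tr}_{V^\perp}R_V .$$
Then $B(V)=B(V^\perp)$ and $S=A(V)+2B(V)+A(V^\perp)$. Put $\sigma_k=(k+1)\alpha+2\beta$. Berger's averaging over the unit sphere of $V$ gives
$$k(k+1)\operatorname{avg}_V\mathcal C=\sigma_kA(V)+(k+1)\alpha B(V).\tag{2}$$
In particular, $\mathcal C\ge0$ and $\sigma_n>0$ imply $S\ge0$.

The tensor
$$Q_{i\bar jk\bar l}=\tfrac\alpha4\big(R_{i\bar j}g_{k\bar l}+R_{k\bar j}g_{i\bar l}+R_{i\bar l}g_{k\bar j}+R_{k\bar l}g_{i\bar j}\big)+\beta R_{i\bar jk\bar l}$$
has the symmetries of a Kähler curvature tensor, and $Q(X,\bar X,X,\bar X)=\mathcal C(X)$ for unit $X$.

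We use three standard facts.

**(F1)** Let $Q'$ have these symmetries. Suppose that $Q'(X,\bar X,X,\bar X)\ge0$ for all $X$, with equality at $v$. Then, for all $X$,
$$Q'(X,\bar v,v,\bar v)=0,\qquad Q'(X,\bar X,v,\bar v)\ge0 .$$
To see this, expand at $v+zX$. The first-order term vanishes, and the second-order term is nonnegative after averaging over $\arg z$.

**(F2)** If $h$ is plurisubharmonic (psh), $\chi$ is smooth, and $h+\chi$ has a finite local maximum at $x$, then $dd^c\chi(x)\le0$. This follows from the sub-mean value inequality on small circles.

**(F3)** If $\alpha>0$, $\kappa>0$ and $\mathcal C\ge0$, then $-K_M\cdot\Gamma\ge\kappa$ for every rational curve $\Gamma$ (compare [NWZ], [Z]). Indeed, let $\nu:\mathbb P^1\to\Gamma$ be the normalization. The saturation of $T_{\mathbb P^1}$ in $\nu^*T_M$ has degree at least $2$, and curvature decreases in subbundles. Hence $4\pi\le\int H\,\nu^*\omega\le\frac2\kappa\int\nu^*\rho$.

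## 3. Proof of Theorem A

For $\beta<0$, the hypothesis is an upper bound on $H$, so the Schwarz lemma applies. We follow the continuity method of Wu–Yau [WY] and Tosatti–Yang [TY], with Royden's averaging [R]. The idea of twisting the equation to absorb Ricci terms appears in [CLT] for negative mixed curvature. Here the maximum principle alone does not bound the potential from below. We obtain that bound from $L^p$ estimates.

Put $b=1/\kappa\ge\frac12$ and write the hypothesis as
$$H(X)\le2b\,\rho(X,\bar X)-2\varepsilon(x),\qquad X\in T_x^{1,0}M,\ |X|=1,\tag{3}$$
where $\varepsilon\ge0$ is continuous. Set
$$\theta_s=\rho+s\omega,\qquad \mathrm{vol}(s)=\int_M\theta_s^n,\qquad\delta_0=\min\{b,2b-1\}\ge0,\qquad N=b(n+1).$$

**Lemma 3.1.** *Let $s\ge0$, and let $\varphi,\psi$ be smooth functions with*
$$\tilde\omega=\theta_s+dd^c\varphi>0,\qquad\theta_s+dd^c\psi\ge0,\qquad\tilde\omega^n=e^{b\varphi-\psi}\omega^n .$$
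*Then $\Lambda=\mathrm{tr}_{\tilde\omega}\omega$ satisfies*
$$\Delta_{\tilde\omega}(\log\Lambda-b\varphi)\ge(\delta_0s+\varepsilon)\Lambda-N.\tag{4}$$

*Proof.* The Ricci form of $\tilde\omega$ satisfies
$$\tilde\rho=\rho-b\,dd^c\varphi+dd^c\psi\ \ge\ b\rho+(b-1)s\,\omega-b\,\tilde\omega.\tag{5}$$
At a point, choose a $g$-unitary frame $e_i$ with $\tilde g^{i\bar j}=\lambda_i\delta_{ij}$, so that $\Lambda=\sum\lambda_i$. The Chern–Lu inequality for the identity map $(M,\tilde\omega)\to(M,\omega)$ is
$$\Lambda\,\Delta_{\tilde\omega}\log\Lambda\ge\sum_i\lambda_i^2\tilde\rho_{i\bar i}-\sum_{i,k}\lambda_i\lambda_kR_{i\bar ik\bar k}.\tag{6}$$

Let $X=\sum\sqrt{\lambda_i}\,z_ie_i$, where the $z_i$ are independent standard complex Gaussians. They satisfy $\mathbb E(z_i\bar z_jz_k\bar z_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$. Taking expectations in
$$R(X,\bar X,X,\bar X)\le2b\,\rho(X,\bar X)|X|^2-2\varepsilon|X|^4$$
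gives
$$\sum_{i,k}\lambda_i\lambda_kR_{i\bar ik\bar k}\le b\Lambda\,\mathrm{tr}_{\tilde\omega}\rho+b\sum_i\lambda_i^2\rho_{i\bar i}-\varepsilon\Lambda^2.\tag{7}$$

Insert (5) and (7) into (6). The terms $b\sum\lambda_i^2\rho_{i\bar i}$ cancel, leaving
$$\Delta_{\tilde\omega}\log\Lambda\ge(b-1)s\frac{\sum\lambda_i^2}{\Lambda}-b-b\,\mathrm{tr}_{\tilde\omega}\rho+\varepsilon\Lambda .$$
Now use $\mathrm{tr}_{\tilde\omega}\rho=n-s\Lambda-\Delta_{\tilde\omega}\varphi$ and $0\le\sum\lambda_i^2\le\Lambda^2$. ∎

Let $s_0=\inf\{s\in\mathbb R:[\theta_s]\text{ is a Kähler class}\}$.

**Proposition 3.2.** *One cannot have both $s_0\ge0$ and $\delta:=\delta_0s_0+\min_M\varepsilon>0$.*

*Proof.* Suppose both hold, and let $s\in(s_0,s_0+1]$. By the Aubin–Yau theorem [Y], we can solve successively
$$(\theta_s+dd^c\psi)^n=e^{\psi}\omega^n,\qquad(\theta_s+dd^c\varphi)^n=e^{b\varphi-\psi}\omega^n,$$
with both forms on the left Kähler. All constants below are independent of $s$. The maximum principle gives $\psi\le C$, and then $\varphi\le C$. By Lemma 3.1, the function $G=\Lambda e^{-b\varphi}$ satisfies
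$$\Delta_{\tilde\omega}\log G\ge\delta\Lambda-N.\tag{8}$$

*Step 1: the limit class is big.* Since $\mathrm{vol}'(s)=\int\Lambda\,\tilde\omega^n$, integrating (8) gives $\delta\,\mathrm{vol}'(s)\le N\,\mathrm{vol}(s)$. Hence
$$\mathrm{vol}(s_0)\ge e^{-N/\delta}\,\mathrm{vol}(s_0+1)>0 .$$
By Demailly–Păun [DP], a nef class with positive top self-intersection on a compact Kähler manifold contains a Kähler current. So there are a quasi-psh function $\xi\le0$ and $\gamma>0$ with $\theta_{s_0}+dd^c\xi\ge2\gamma\omega$.

*Step 2: for every $q>0$,*
$$\int_M(e^{-q\varphi}+e^{-q\psi})\,\omega^n\le C_q.\tag{9}$$
For $0<t<1$, nefness provides a smooth $f_t$ with $(1-t)\theta_{s_0}+dd^cf_t\ge-t\gamma\omega$. The function $\xi_t=t\xi+f_t$ then satisfies $\theta_s+dd^c\xi_t\ge t\gamma\omega$. We use it as a barrier (Tsuji's trick).

At a maximum point of the upper semicontinuous function $\xi_t-\psi$, (F2) gives $\theta_s+dd^c\psi\ge t\gamma\omega$. Thus $\psi\ge n\log(t\gamma)$ at that point. It follows that $\psi\ge t\xi-C_t$ on $M$.

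Now let $t<\frac12$, and let $y$ be a maximum point of $\xi_{2t}-\varphi$. The same argument gives
$$b\varphi(y)\ge\psi(y)-C_t\ge t\xi(y)-C_t .$$
Since $b\ge\frac12$ and $\xi\le0$, we get $\varphi(y)\ge2t\xi(y)-C_t$. Hence $\varphi\ge2t\xi-C_t$ on $M$.

By Skoda's integrability theorem, $e^{-c\xi}\in L^1$ for some $c>0$. Choosing $t$ with $2tq\le c$ proves (9).

*Step 3: $\Lambda$ is bounded in every $L^p(\omega^n)$.* Let $p\ge1$. Integration by parts gives $\int G^p\Delta_{\tilde\omega}\log G\ \tilde\omega^n\le0$. Put
$$d\mu=e^{-pb\varphi}\tilde\omega^n=e^{-(p-1)b\varphi-\psi}\omega^n .$$
Then (8) gives $\delta\int\Lambda^{p+1}d\mu\le N\int\Lambda^pd\mu$. By Hölder's inequality,
$$\int\Lambda^pd\mu\le(N/\delta)^p\mu(M).$$
We have $\mu(M)\le C_p$ by (9). We also have $d\mu\ge C_p^{-1}\omega^n$, by the upper bounds on $\varphi$ and $\psi$. Thus $\int\Lambda^p\omega^n\le C_p$.

*Step 4: $\varphi$ is bounded.* We have
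$$0<\mathrm{tr}_\omega\theta_s+\Delta_\omega\varphi=\mathrm{tr}_\omega\tilde\omega\le\Lambda^{n-1}\frac{\tilde\omega^n}{\omega^n}\le C\Lambda^{n-1}e^{-\psi}.$$
By Steps 2 and 3, both $\varphi$ and $\Delta_\omega\varphi$ are bounded in every $L^p(\omega^n)$. Take $p>n$. The $W^{2,p}$ estimate for the fixed metric $\omega$ and the Sobolev embedding give $|\varphi|\le C$.

*Step 5: conclusion.* At a maximum point of $G$, (8) gives $\Lambda\le N/\delta$. By Step 4, $\Lambda\le C$ everywhere, so $\tilde\omega\ge C^{-1}\omega$. Thus $[\theta_{s-1/(2C)}]$ is a Kähler class. For $s$ close to $s_0$, this contradicts the definition of $s_0$. ∎

**Proof of Theorem A.** (1) Here $\delta_0>0$. Proposition 3.2 gives $s_0\le0$, so $-K_M$ is nef. The manifold is standard by [CLZ, ZZ], or by Section 4. The bundle $-K_F$ is the pullback of $-K_M$ under $F\to M$, so it is nef.

(2) We may take $\varepsilon$ to be a positive constant. Proposition 3.2 gives $s_0<0$. Hence $c_1(M)$ is a Kähler class, and $-K_M$ is ample by Kodaira's theorem.

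(3) Here $b\ge1$, and we may assume $\varepsilon\ge\varepsilon_0>0$ on some ball $U$. We adapt the argument of Diverio–Trapani [DT]. By (1) and [Y], for $0<s\le1$ there are a constant $c_s>0$ and a Kähler form $\tilde\omega=\theta_s+dd^c\varphi$ with
$$\tilde\omega^n=c_se^{(b-1)\varphi}\omega^n,\qquad\sup\varphi=0 .$$
Lemma 3.1 applies with $\psi=\varphi-\log c_s$.

Since $dd^c\varphi\ge-C\omega$, the functions $\varphi$ are bounded in $L^1$. Jensen's inequality then gives
$$C^{-1}c_s\le\int_U\tilde\omega^n\le\mathrm{vol}(s)\le Cc_s .$$
The arithmetic–geometric mean inequality gives $\Lambda\ge c_s^{-1/n}$. Integrating (4), we obtain $c_s^{1-1/n}\le Cc_s$. So $c_s$ is bounded below, and $\mathrm{vol}(0)>0$.

Thus $-K_M$ is nef and big, and $M$ is projective. By Kodaira's lemma there is an effective $\mathbb Q$-divisor $D$ such that $(M,D)$ is klt and $-(K_M+D)$ is ample. By the cone theorem [KM, Theorem 3.7], the closed cone of curves is generated by finitely many rational curves. By (F3) and Kleiman's criterion, $-K_M$ is ample. ∎

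## 4. The splitting, and the sufficiency in Theorem B

We use the MRC fibration in the following form (see [ZZ, §2]). There is a dominant meromorphic map $f:M\dashrightarrow Y$ to a compact Kähler $m$-fold such that:

* on a dense Zariski open set $U\subset M$, the map $f$ is a proper submersion onto its image, with rationally connected fibres;
* $K_Y$ is pseudoeffective.

This combines [Cam], [GHS] and [BDPP], together with Ou's preprint [Ou] in the non-projective case. Rationally connected compact Kähler manifolds are projective and simply connected. In particular, $M$ is standard if $m=0$.

Let $\eta$ be a nowhere zero, pointwise decomposable local holomorphic $m$-form. Put $W=\ker\eta$ and $V=W^\perp$. The Bochner formula reads
$$dd^c\log|\eta|^2=R_V+\Theta,\qquad\Theta(X,\bar X)=\frac{|(\nabla_X\eta)^\perp|^2}{|\eta|^2}\ge0,\tag{10}$$
where $\perp$ denotes the component orthogonal to $\eta$. The bundle $W$ is holomorphic, so it is preserved by every $\nabla_{\bar X}$. It is preserved by $\nabla_X$ when $\Theta(X,\bar X)=0$.

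The next proposition is essentially the splitting theorem of [ZZ]. We give a short proof by the maximum principle, in the spirit of [CLZ, §5].

**Proposition 4.1.** *Let $\mathcal C\ge0$, $\beta\ne0$ and $m\ge1$. Suppose there are constants $p,q>0$ with $pA(V)+qB(V)\ge0$ for all $m$-planes $V$. Then $M$ is standard, with flat factor $\mathbb C^m$.*

*Proof.* The bundle $f^*K_Y$, its singular metric with psh weights, and the map $f^*K_Y\to\Omega^m_M$ all extend across the indeterminacy locus, which has codimension at least two. Let a local frame have squared norm $e^{-h}$ and image $\eta$. Then $\eta$ is pointwise decomposable, and
$$u=\log|\eta|^2+h$$
is a global upper semicontinuous function.

On the connected open set $M^\circ=\{\eta\ne0\}$, consider the elliptic operator
$$\mathcal L=(p\,\mathrm{tr}_V+q\,\mathrm{tr}_W)\,dd^c .$$
It has smooth coefficients, and $\mathcal L\log|\eta|^2\ge0$ by (10).

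The set $E$ where $u$ is maximal is nonempty, closed, and contained in $M^\circ$. Suppose $E\ne M^\circ$. Choose a closed coordinate ball $\{|z|\le r\}\subset M^\circ$ that meets $E$ only at one boundary point $x_0$. For large $k$, Hopf's barrier $\chi=e^{-k|z|^2}-e^{-kr^2}$ satisfies $\mathcal L\chi>0$ on a small closed ball $D$ centred at $x_0$.

For small $t>0$ we have $u+t\chi<u(x_0)$ on $\partial D$. So $u+t\chi$ has an interior maximum in $D$. There (F2) gives $\mathcal L(\log|\eta|^2+t\chi)\le0$, a contradiction.

Hence $E=M^\circ$. Since $E$ is closed and $M^\circ$ is dense, $M^\circ=M$ and $u$ is constant. So $h$ is smooth, and
$$R_V+\Theta+dd^ch=0 .$$
Applying $p\,\mathrm{tr}_V+q\,\mathrm{tr}_W$ shows that $\Theta=0$ and $dd^ch=0$. Therefore $R_V=0$ and $W$ is parallel.

By de Rham's theorem, $\tilde M=Y'\times F'$ with $Y'$ Ricci-flat of dimension $m$. A general fibre $F$ of $f$ is a simply connected leaf of $W$, so $F'\cong F$. On $Y'$, the function $\beta H$ is nonnegative and has mean zero on each unit sphere. So $Y'$ is flat. ∎

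Now assume $\mathcal C\ge0$, $\beta\ne0$ and $\sigma_n>0$. The case $\alpha=0$ is [Mat].

### The case $\alpha>0$

Let $m\ge1$ and $\ell=n-m$. Note that $\sigma_k=\alpha(k+1-\kappa)$.

If $m>\kappa-1$, then $\sigma_m>0$, and Proposition 4.1 applies by (2). This includes $m=n$.

If $n>m>n+1-\kappa$, then $\sigma_\ell<0$. Apply (2) to $V^\perp$ to get $|\sigma_\ell|A(V^\perp)\le(\ell+1)\alpha B(V)$. Hence
$$|\sigma_\ell|A(V)+\big(2|\sigma_\ell|+(\ell+1)\alpha\big)B(V)\ \ge\ |\sigma_\ell|S\ \ge\ 0,\tag{11}$$
and Proposition 4.1 applies again.

So a non-standard $M$ satisfies (1). No integer satisfies (1) when $\kappa<2$ or $\kappa>n$. These are the conditions $\alpha+\beta>0$ and $n\alpha+2\beta<0$.

Suppose now that $n<\kappa<n+1$.

* If $m=n$, then $M$ is flat.
* If $0<m<n$, apply (11) to the tangent space $V$ of the flat factor. This gives $S=0$, so $\mathcal C\equiv0$ by (2), and $Q=0$. For unit $v\in V$ and $w\perp V$ we get $0=Q(v,\bar v,w,\bar w)=\frac\alpha4\mathrm{Ric}(w,\bar w)$. So $\mathrm{Ric}=0$, then $H=0$, and $M$ is flat.
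* If $m=0$, then (F3) gives $-K_M\cdot\Gamma\ge n+1$ for all rational curves $\Gamma$. A uniruled projective $n$-fold with this property is $\mathbb P^n$ [CMS, Corollary 0.4].

### The case $\alpha<0$

Consider any algebraic Kähler curvature tensor $R$ with $\mathcal C\ge0$. Let $h=H(v)$ be the minimum of $H$, with $|v|=1$. Apply (F1) to $R_{i\bar jk\bar l}-\frac h2(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})$. This gives $R(v,\bar v,w,\bar w)\ge h/2$ for unit $w\perp v$. Hence $\mathrm{Ric}(v,\bar v)\ge\frac{n+1}2h$, and
$$0\le\mathcal C(v)\le\tfrac12\sigma_nh .$$
So $h\ge0$.

Suppose $h=0$. Then $\mathcal C(v)$, $\mathrm{Ric}(v,\bar v)$ and all the $R(v,\bar v,w,\bar w)$ vanish. Applying (F1) to $Q$ gives $\alpha\,\mathrm{Ric}(w,\bar w)\ge0$ for $w\perp v$, so $S\le0$. Since $H\ge0$, this forces $R=0$.

By compactness of the set $\{|R|=1,\ \mathcal C\ge0\}$, there is therefore $c=c(n,\alpha,\beta)>0$ with $H\ge c|R|$. Consequently $A(V)+qB(V)\ge0$ for a small fixed $q>0$ and all nonzero $V$.

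If $m\ge1$, Proposition 4.1 provides a flat factor. Then $H$ has a zero at every point, so $R\equiv0$. Thus $M$ is flat or rationally connected. ∎

## 5. Rigidity: proof of Theorem C(1) and C(2)

Normalize $\alpha=1$, put $\ell=n-m$, and suppose that $\kappa=m+1$ or $\kappa=\ell+1$. By (2), $B(V)\ge0$ for every $m$-plane $V$.

On $U$, let $W=\ker df$ and $V=W^\perp$. Fix a fibre $F\subset U$. Choose coordinates $y^i$ near $f(F)$ and put $\eta=f^*(dy^1\wedge\dots\wedge dy^m)$. By (10),
$$\Delta_F\log|\eta|^2=B(V)+\mathrm{tr}_W\Theta\ge0 .$$
Since $F$ is compact, $|\eta|$ is constant on $F$, and
$$B(V)=0,\qquad\Theta|_W=0,\qquad R_V|_W=0 .$$
So $F$ is totally geodesic, and $V$ and $W$ are parallel along $F$.

Let $E$ be whichever of $V$, $W$ has dimension $k=\kappa-1$. (If both do, what follows applies to each.) By (2), $\mathcal C$ vanishes on $E$, so $Q|_E=0$. Let $r$ and $P$ be the Hermitian endomorphisms of $E$ defined by $\mathrm{Ric}|_E$ and $R_{E^\perp}|_E$. Tracing $Q|_E=0$ over $E$ gives
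$$\tfrac14\big((k+2)r+(\mathrm{tr}\,r)I\big)=\tfrac{k+1}2(r-P).$$
Writing $r^\circ$ for the trace-free part of $r$, this says
$$P=\frac{k}{2(k+1)}\,r^\circ.\tag{12}$$
If $r^\circ=0$, then $H=\frac2\kappa\mathrm{Ric}$ is constant on the unit sphere of $E$.

**Proof of C(2).** Here $E=W$, and $P=0$ because $R_V|_W=0$. By (12) and Schur's lemma, $F$ has constant holomorphic sectional curvature. It is compact and simply connected, so it is $\mathbb P^\ell$ with a Fubini–Study metric. ∎

**Proof of C(1).** Here $E=V$. For $w\in W$ and $v\in V$, define the tensor $T_wv=(\nabla_vw)^V$. We must show that $T=0$. Let $e_a$ be a unitary frame of $W$ and write $T_a=T_{e_a}$. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first argument.

*Step 1: $T$ is a connection form.* Let $v_i$ be the section of $V$ with $df(v_i)=\partial/\partial y^i$. For a section $w$ of $W$, the brackets $[w,v_i]$ and $[\bar w,v_i]$ are tangent to the fibres. Since $\nabla$ is torsion-free,
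$$\nabla_wv_i=T_wv_i,\qquad\nabla_{\bar w}v_i=0 .$$
So $T$ is the connection form of $V|_F$ in the global holomorphic frame $v_i$. Also, $\det\langle v_i,v_j\rangle=|\eta|^{-2}$ is constant on $F$. Therefore
$$\mathrm{tr}\,T_a=0,\qquad P=-\sum_a(\nabla_{\bar e_a}T)_{e_a}.\tag{13}$$

*Step 2: the Bianchi identity.* By (F1) and polarization, throughout $U$ we have
$$Q(X,\bar V,V,\bar V)=0\quad\text{for all }X\in T^{1,0}M.\tag{14}$$
Let $v$ and $w$ be local sections of $V$ and $W$. Since $W$ is holomorphic, $\nabla_vv\in V$. Moreover,
$$(\nabla_{\bar v}v)^W=-\zeta,\qquad\text{where }\ \zeta=\sum_a\langle v,T_av\rangle e_a .$$
Differentiate $Q(w,\bar v,v,\bar v)=0$ along $v$ and use (14). This gives
$$(\nabla_vQ)(w,\bar v,v,\bar v)=2Q(w,\bar\zeta,v,\bar v).$$
Since $Q|_V=0$ and $V$ is parallel along $F$, we also have $(\nabla_wQ)(v,\bar v,v,\bar v)=0$.

On the other hand, the definition of $Q$ and the second Bianchi identity give
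$$(\nabla_wQ)(v,\bar v,v,\bar v)-(\nabla_vQ)(w,\bar v,v,\bar v)=\tfrac12|v|^2(\nabla_w\mathrm{Ric})(v,\bar v).$$
Combining these identities,
$$|v|^2\langle(\nabla_wr)v,v\rangle=-4Q(w,\bar\zeta,v,\bar v).$$
Take $w=\zeta$. The right side is then nonpositive by (F1), so
$$\sum_a\langle T_a^*v,v\rangle\langle(\nabla_{e_a}r)v,v\rangle\le0 .$$

For endomorphisms $L_1,L_2$ of $V$, the mean of $\langle L_1v,v\rangle\langle L_2v,v\rangle$ over unit $v$ is
$$\frac{\mathrm{tr}(L_1L_2)+\mathrm{tr}L_1\,\mathrm{tr}L_2}{m(m+1)}.$$
Since $\mathrm{tr}\,T_a=0$, we obtain
$$\sum_a\mathrm{tr}(T_a^*\nabla_{e_a}r)\le0.\tag{15}$$

*Step 3: integration.* Integrate (15) by parts over $F$, and use (13) and (12):
$$0\ge\int_F\sum_a\mathrm{tr}(T_a^*\nabla_{e_a}r)=\int_F\mathrm{tr}(Pr)=\frac m{2(m+1)}\int_F|r^\circ|^2 .$$
So $r^\circ=0$ and $P=0$. Bochner's formula now reads $\Delta_F|v_i|^2=\sum_a|T_av_i|^2$. Integrating it gives $T=0$.

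*Step 4: conclusion.* The orthogonal projection onto $W$ is parallel on $U$, hence holomorphic, and it is bounded. As in [W], it extends to $M$ by Riemann's extension theorem, and the extension is parallel by continuity. As in Proposition 4.1, $\tilde M=Y'\times F$.

Let $m\ge2$. Since $r^\circ=0$, Schur's lemma shows that $Y'$ has constant holomorphic sectional curvature. The constant is not zero, because $M$ is not standard. It is not positive, because $M$ is not rationally connected. So $Y'$ is complex hyperbolic space.

Finally, for unit $v\in V$ and $w\in W$, (F1) gives
$$0\le4Q(w,\bar w,v,\bar v)=\mathrm{Ric}(w,\bar w)+\mathrm{Ric}(v,\bar v).$$
Hence $F$ has positive Ricci curvature. ∎

## 6. Examples and sharpness

**Ball quotient times projective space.** Let $m,\ell\ge1$. Let $Y^m$ be a compact ball quotient with $H=-2$, and give $\mathbb P^\ell$ the metric with $H=2$. If the two components of a unit vector on $Y\times\mathbb P^\ell$ have squared lengths $t$ and $u$, then
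$$\mathrm{Ric}-\tfrac\kappa2H=(\kappa-m-1)t^2+(\ell-m)tu+(\ell+1-\kappa)u^2 .$$
This is nonnegative when $m+1\le\kappa\le\ell+1$, and positive when both inequalities are strict. The manifold is not standard, its MRC base is $Y$, and its anticanonical bundle is not nef.

So every $m$ in (1) occurs. Taking $m=1$ shows that Theorem A(1) fails at $\kappa=2$, and that Theorem A(2) fails for $2<\kappa<n$.

**Proof of Theorem C(3).** In the strict case, replace $\omega$ by $\omega+dd^c\chi$. Choose $\chi$ small in $C^4$, supported in a small ball, and such that $TY$ and $T\mathbb P^\ell$ are not everywhere orthogonal. Positivity of $\mathcal C$ persists.

Outside the ball the metric is unchanged, so the restricted holonomy group contains $U(m)\times U(\ell)$. Any nontrivial parallel splitting on the universal cover must therefore equal $TY\oplus T\mathbb P^\ell$ on an open set. Parallel complex subbundles are holomorphic, so the two splittings agree everywhere. This contradicts non-orthogonality. ∎

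**Necessity in Theorem B.** There are three cases.

* If $\beta=0$, take the product of a Ricci-flat K3 surface and a flat torus.
* If $\sigma_n\le0$, take a compact ball quotient with $H=-2$. It has $\mathcal C=-\sigma_n\ge0$.
* If $\sigma_n>0$ and $\alpha+\beta\le0\le n\alpha+2\beta$, then $\alpha>0$ and $2\le\kappa\le n$. Take the product above with $m=1$.

None of these manifolds is standard. ∎

**Theorem A(2) fails for $\beta>0$.** On the Hirzebruch surface $\mathbb F_2$, take the Calabi ansatz metric with momentum $x\in[6,8]$ and profile $\phi=\frac12(x-6)(8-x)$. It is smooth because $\phi'(6)=1$ and $\phi'(8)=-1$. In a unitary frame with $e_1$ horizontal and $e_2$ vertical, the nonzero curvature components are, up to symmetry,
$$R_{1\bar11\bar1}=\frac{x-2\phi}{x^2}\ge\frac5{x^2},\qquad R_{1\bar12\bar2}=\frac{\phi-x\phi'}{x^2}\ge-\frac1x,\qquad R_{2\bar22\bar2}=-\phi''=1 .$$
Thus $R_{1\bar1}=(x-6)(3x-8)/(2x^2)\ge0$ and $R_{2\bar2}>0$. If $t,u$ are the squared lengths of the two components of a unit vector, then
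$$H\ge(u-2t/x)^2+t^2/x^2>0 .$$
So $\mathbb F_2\times\mathbb P^{n-2}$ has $\mathcal C_{\alpha,\beta}>0$ for all $\alpha\ge0$ and $\beta>0$, but it is not Fano.
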